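\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,tikz,a4wide,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Prym}{\mathrm{Prym}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[Weierstrass Prym eigenforms in genus three]{A short proof of the classification of Weierstrass Prym eigenforms in genus three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Lanneau and Nguyen on Prym eigenforms of genus three with a single zero. For a discriminant $D\geq 17$, these forms generate two Teichm\"uller curves if $D\equiv 1 \bmod 8$, one if $D\equiv 0,4 \bmod 8$, and none if $D\equiv 5\bmod 8$. The original proof combines estimates on gaps between coprime integers with a computer verification for $D\leq 6889$. We replace both by a single rule for butterfly moves and a few congruences. Four discriminants require one further family of cylinders, the same family that proves the existence of prototypes.
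\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A translation surface whose stabilizer in $\SL(2,\R)$ is a lattice generates a Teichm\"uller curve in moduli space~\cite{Ve89}. In genus two, infinitely many primitive examples were found by Calta~\cite{Ca04} and McMullen~\cite{Mc03}, and those with a double zero were classified in~\cite{Mc05}. McMullen~\cite{Mc06} then used Prym varieties to construct, for each discriminant $D$, a finite union $\Omega E_D(4)$ of closed orbits in genus three. Lanneau and Nguyen determined its components.

\begin{Theorem}[Lanneau--Nguyen~\cite{LN14}]\label{theo:main}
Let $D\geq 17$. The locus $\Omega E_D(4)$ is nonempty if and only if $D\equiv 0,1$ or $4 \bmod 8$. In that case it has
\begin{enumerate}
\item exactly two connected components if $D$ is odd,
\item exactly one if $D$ is even,
\end{enumerate}
and every component is a closed $\GL^+(2,\R)$-orbit. Loci of different discriminants are disjoint.
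\end{Theorem}

The difficult part is the upper bound on the number of components. The proof in~\cite{LN14}, modelled on~\cite{Mc05}, connects \emph{reduced prototypes} by \emph{butterfly moves} whose parameter must be prime to a number of the form $(D-e^2)/8$. For large $D$ such parameters are found through an analysis of the pairs $(D,e)$ modulo $105$ and bounds on Jacobsthal's function. The range $D\leq 83^2$ is checked by computer, and contains fifteen exceptions that need separate treatment. Later work, such as the diameter bounds of~\cite{JM25}, builds on this scheme, and we know of no other proof.

The proof below needs neither the estimates nor a computer, and makes no distinction between square and non-square $D$. Beyond textbook facts, it uses only Theorems~\ref{theo:McM} and~\ref{theo:Veech}, due to McMullen and Veech, which are also the starting point of~\cite{LN14}.

\subsection*{Outline}
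\begin{enumerate}
\item We scale every eigenform to have area $\sqrt D$. Real multiplication then means that five explicit combinations of signed areas are coprime integers. One of them, $e$, is an invariant of the orbit modulo $4$, and $e^2\equiv D\bmod 8$. The theorem amounts to showing that each such residue class comes from exactly one orbit.

\item For $D\neq 8$, every eigenform is a union of five parallelograms. We attach a prototype to this picture, which displays two periodic directions at once. Butterfly moves become row and column operations on $2\times 2$ matrices.

\item The reduced prototypes with a given invariant form a sequence $V_1,\dots,V_N$. A non-reduced prototype can be reduced starting with the columns or starting with the rows, and comparing the results gives a relation between two of the $V_i$. This is the rule~\eqref{eq:rule}. A short argument modulo $8$ shows that it links the middle two of any four consecutive $V_i$. The end terms are linked to the others because a positive integer at most $2N+2$ cannot be divisible by $N-1$ and $N-2$ when $N>5$.

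\item This leaves $D=41,48,68,100$, for which butterfly moves are known not to suffice~\cite{LN14}. The cylinders used to prove step (2) supply the missing links.
\end{enumerate}

\subsection*{Relation to earlier work}
Prototypes, butterfly moves and reduction by a minimality argument are due to McMullen~\cite{Mc05}, and S-shaped surfaces appear in~\cite{Mc06}. From~\cite{LN14} come the genus three version of these tools, the five models of cylinder decompositions, and the idea of using Model~B for exceptional discriminants. That paper also passes through non-reduced prototypes, to join the classes left over by its number-theoretic argument. Our main observation is that such detours make that argument unnecessary. Butterfly moves with general parameters, systematic moves out of Model~B, and the computation of $e$ from an area are used in genus four in~\cite{LN20}. The invariant $e\bmod 4$ is, in other coordinates, the one given for non-square $D$ by Zachhuber~\cite{Za18}, refining~\cite[Theorem~6.1]{LN14}. Lemma~\ref{lm:criterion} is a form of the known principle that eigenforms in dimension two are detected by their periods~\cite{Ca04,Mc03,Mc06}. We prove everything we need from this list.

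\subsection*{Reader's guide}
Section~\ref{sec:background} contains step (1) and the disjointness of the loci. Step (2) occupies Sections~\ref{sec:cylinders} and~\ref{sec:prototypes}. Section~\ref{sec:arith} is step (3) and is purely arithmetic. Section~\ref{sec:final} treats the four remaining discriminants and concludes.

\section{Background and tools}\label{sec:background}

We recall the definitions and express real multiplication in terms of periods. We identify $\C$ with $\R^2$, and write $x\wedge y=\det(x,y)$ and $\omega(\gamma)=\int_\gamma\omega$. An integer vector or matrix is \emph{primitive} if the gcd of its entries is $1$.

\subsection{Prym eigenforms}
In this paper a \emph{Prym form} is a holomorphic $1$-form $(X,\omega)$ of genus three with a single zero, such that $\rho^*\omega=-\omega$ for some holomorphic involution $\rho$ with quotient of genus one. By Riemann--Hurwitz, $\rho$ has four fixed points, and the zero is one of them. The stabilizer of a point in $\mathrm{Aut}(X)$ is cyclic, so $\rho$ is determined by $(X,\omega)$.

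Let $H=H_1(X,\Z)^-$ be the lattice of anti-invariant classes, with intersection form $\langle\,,\rangle$. This form polarizes the abelian surface $\Prym(X,\rho)=(\Omega(X)^-)^*/H$. Let $\Ord_D$ be the quadratic order of discriminant $D>0$. The form belongs to $\Omega E_D(4)$ if $\End(\Prym(X,\rho))$ has a proper subring isomorphic to $\Ord_D$ whose elements are self-adjoint and have $\omega$ as an eigenvector. Here \emph{proper} means that the subring contains an endomorphism as soon as it contains a nonzero integer multiple of it.

\begin{Theorem}[McMullen~{\cite[\S3]{Mc06}}]\label{theo:McM}
The locus $\Omega E_D(4)$ is a finite union of closed $\GL^+(2,\R)$-orbits. Its elements are Veech surfaces, that is, their stabilizers in $\SL(2,\R)$ are lattices.
\end{Theorem}

In particular, the components of $\Omega E_D(4)$ are its orbits.

\begin{Theorem}[Veech~\cite{Ve89}]\label{theo:Veech}
A Veech surface decomposes into cylinders in the direction of any saddle connection.
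\end{Theorem}

\subsection{Uniqueness}
Let $(X,\omega)$ be a Prym form. The kernel $K$ of $\omega$ on $H\otimes\R=(\Omega(X)^-)^*$ is a complex line, and its symplectic orthogonal $K^\perp$ is a complementary complex line. Let $\pi$ be the projection onto $K^\perp$ along $K$. A real linear map is complex linear, self-adjoint and has $\omega$ as an eigenvector exactly when it acts by real scalars on $K$ and on $K^\perp$. So the self-adjoint endomorphisms of $\Prym(X,\rho)$ with eigenvector $\omega$ form the ring
$$R=\End_\Z(H)\cap(\R\,\mathrm{id}+\R\pi).$$
This ring is proper and has rank at most two. Any proper subring of rank two contained in $R$ is therefore equal to $R$. This proves the following.

\begin{Lemma}\label{lm:disjoint}
A Prym form lies in $\Omega E_D(4)$ if and only if $R\simeq\Ord_D$. In particular, the loci $\Omega E_D(4)$ are pairwise disjoint.
\end{Lemma}

\subsection{Periods}
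A basis $(\alpha_1,\beta_1,\alpha_2,\beta_2)$ of $H$ is \emph{adapted} if $\langle\alpha_1,\beta_1\rangle=1$, $\langle\alpha_2,\beta_2\rangle=2$, and the two pairs are orthogonal. Suppose for instance that
\begin{equation}\label{eq:basis}
(\alpha_1,\beta_1,\alpha,\beta,-\rho\alpha,-\rho\beta)\ \text{ is a symplectic basis of }H_1(X,\Z),\qquad \alpha_1,\beta_1\in H.
\end{equation}
Then we obtain an adapted basis by setting $\alpha_2=\alpha-\rho\alpha$ and $\beta_2=\beta-\rho\beta$.

We write the periods of an adapted basis as $(u,u',2v,2v')$, and set $\lambda=u\wedge u'$ and $\mu=2v\wedge v'$. The \emph{data} of the basis are
$$
e=\lambda-\mu,\qquad
M=\begin{pmatrix}a&c\\ b&d\end{pmatrix}
=\begin{pmatrix}u\wedge v&u\wedge v'\\ u'\wedge v&u'\wedge v'\end{pmatrix}.
$$
Since $\omega$ vanishes on invariant classes, Riemann's bilinear relation shows that the area is $\lambda+\mu$. We also have the identity $\det M=(u\wedge u')(v\wedge v')$. Thus, when the area is $\sqrt D$,
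\begin{equation}\label{eq:areas}
\lambda=\frac{\sqrt D+e}{2},\qquad \mu=\frac{\sqrt D-e}{2},\qquad D=e^2+8\det M.
\end{equation}

\begin{Lemma}\label{lm:criterion}
Let $(e,M)$ be the data of an adapted basis on a Prym form of area $\sqrt D$.
\begin{enumerate}
\item The form lies in $\Omega E_D(4)$ if and only if $(e,a,b,c,d)$ is a primitive integer vector.
\item In that case, $e\bmod 4$ depends only on the $\GL^+(2,\R)$-orbit of the form.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Define $T$ on $H\otimes\R$ by $\langle T\gamma,\delta\rangle=\omega(\gamma)\wedge\omega(\delta)$. In the adapted basis,
$$T=\begin{pmatrix}\lambda&0&-2b&-2d\\0&\lambda&2a&2c\\c&d&\mu&0\\-a&-b&0&\mu\end{pmatrix}.$$
The map $T$ is self-adjoint with kernel $K$, so it is a multiple of $\pi$. Comparing traces gives $T=\sqrt D\,\pi$. Hence $R$ consists of the maps $x+y(T-\mu)$ with $x\in\Z$ and $y\cdot(e,a,b,c,d)\in\Z^5$. It has rank two exactly when this vector is primitive for some $y>0$. In that case $R$ is generated by $y(T-\mu)$, whose eigenvalues differ by $y\sqrt D$, so its discriminant is $y^2D$. Now apply Lemma~\ref{lm:disjoint}.

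(2) Checking on pairs of basis vectors, we find
$$\omega(\gamma)\wedge\omega(\delta)-\lambda\langle\gamma,\delta\rangle\in2\Z\qquad\text{for all }\gamma,\delta\in H.$$
So $\lambda\bmod 2\Z$ is the class of $\omega(\gamma)\wedge\omega(\delta)$ for any pair in $H$ with $\langle\gamma,\delta\rangle=1$. This description involves no basis and is $\SL(2,\R)$-invariant. Since $e=2\lambda-\sqrt D$, the claim follows.
\end{proof}

From now on, forms in $\Omega E_D(4)$ are scaled to have area $\sqrt D$.

\section{Cylinder decompositions}\label{sec:cylinders}

The aim of this section is to cut every eigenform with $D\neq8$ into five parallelograms. Cylinders are always maximal. A cylinder is \emph{simple} if each of its two boundaries is a single saddle connection.

\subsection{S-surfaces}\label{sec:S}
Let $u,u',v,v'\in\R^2$ satisfy
\begin{equation}\label{eq:positive}
u\wedge u'>0,\qquad u\wedge v'>0,\qquad (v-u)\wedge v'>0.
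\end{equation}
Take a parallelogram $P_0$ spanned by $(u,u')$, two parallelograms $P_1,P_2$ spanned by $(u,v')$, and two parallelograms $Q_1,Q_2$ spanned by $(v-u,v')$. Arrange them as in Figure~\ref{fig:models} (left), and glue the two ends of each of the three rows and of each of the three columns. All vertices are identified to one point of angle $10\pi$. The half-turn about the center of $P_0$ fixes this point and three others. The result is thus a Prym form, which we call an \emph{S-surface}. In it, $P_0$, $Q_1$ and $Q_2$ are simple cylinders.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95,font=\small]
\draw (0,0) rectangle (1.2,1); \draw (0,1) rectangle (1.2,2.4);
\draw (0,2.4) rectangle (1.2,3.4); \draw (1.2,2.4) rectangle (3,3.4);
\draw (-1.8,0) rectangle (0,1);
\node at (0.6,0.5) {$P_2$}; \node at (0.6,1.7) {$P_0$}; \node at (0.6,2.9) {$P_1$};
\node at (2.1,2.9) {$Q_1$}; \node at (-0.9,0.5) {$Q_2$};
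\node[above] at (0.6,3.4) {$u$}; \node[above] at (2.1,3.4) {$v-u$};
\node[left] at (0,1.7) {$u'$}; \node[left] at (0,2.9) {$v'$};
\begin{scope}[shift={(5.5,1)},scale=0.85]
\fill[gray!25] (0.8,0) rectangle (2,3);
\draw (0,0)--(5,0)--(5.8,1.6)--(0.8,1.6)--cycle;
\draw (0.8,1.6)--(0,3)--(3,3)--(3.8,1.6);
\draw (2,0)--(2.8,-1.4)--(5.8,-1.4)--(5,0);
\foreach \p in {(0,0),(2,0),(5,0),(5.8,1.6),(3.8,1.6),(0.8,1.6),(0,3),(2,3),(3,3),(2.8,-1.4),(3.8,-1.4),(5.8,-1.4)} \fill \p circle (2pt);
\node[below] at (1,0) {$s_1$}; \node[above] at (3.5,0) {$s_3$};
\node[below] at (2.5,1.6) {$s_2$}; \node[above] at (4.8,1.6) {$s_4$};
\node[above] at (1,3) {$s_1$}; \node[above] at (2.5,3) {$s_0$};
\node[below] at (3.3,-1.4) {$s_0$}; \node[below] at (4.8,-1.4) {$s_4$};
\node[left] at (0.4,0.8) {$\beta_1$}; \node[left] at (0.4,2.2) {$\beta$};
\node at (4.5,0.8) {$C_0$}; \node at (2.7,2.3) {$C_1$}; \node at (3.9,-0.7) {$C_2$};
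\node at (1.4,0.8) {$Z$};
\end{scope}
\end{tikzpicture}
\caption{An S-surface (left). Model B, with the cylinder $Z$ of Lemma~\ref{lm:Z} (right).}
\label{fig:models}
\end{figure}

Let $\alpha_1,\beta_1$ be the sides of $P_0$. Let $\alpha$ be the loop running along the middle of the row $P_1\cup Q_1$, and let $\beta$ be the core curve of $Q_1$. These loops satisfy~\eqref{eq:basis}. They give the \emph{first basis} of the S-surface, with periods $(u,u',2v,2v')$. The \emph{second basis} is
$$(\alpha_1',\beta_1',\alpha_2',\beta_2')=(\alpha_1,\ \beta_1+\beta_2,\ \alpha_2-2\alpha_1,\ \beta_2).$$
It is also adapted, and has periods $(u,\,u'+2v',\,2(v-u),\,2v')$. Its last two vectors are the classes $\gamma-\rho\gamma$, where $\gamma$ is a side of $Q_1$ or of $Q_2$. If the first basis has data $(e,M)$, the second has data
\begin{equation}\label{eq:second}
e'=e+4c,\qquad M'=\begin{pmatrix}a&c\\ b'&d\end{pmatrix},\qquad\text{where } b'=b+e+2c.
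\end{equation}
If the total area is $\sqrt D$, the areas in~\eqref{eq:positive} are
\begin{equation}\label{eq:three}
\mathrm{area}(P_0)=\frac{\sqrt D+e}{2},\qquad \mathrm{area}(P_1)=c,\qquad \mathrm{area}(Q_1)=\frac{\sqrt D-e'}{4}.
\end{equation}

\subsection{Topological classification}
We recover the models of~\cite[Proposition~3.2]{LN14} by listing the possible separatrix diagrams, in the sense of~\cite{KZ03}.

\begin{Proposition}\label{prop:models}
Let $(X,\omega)$ be a Prym form that decomposes into horizontal cylinders.
\begin{enumerate}
\item If one of these cylinders is simple, then $(X,\omega)$ is an S-surface in which this cylinder is $P_0$, $Q_1$ or $Q_2$.
\item If there is no simple cylinder in any direction, the decomposition follows Model~B of Figure~\ref{fig:models}.
\end{enumerate}
\end{Proposition}

\begin{proof}
Number the ten horizontal rays at the zero counterclockwise by $\Z/10$, with the even ones pointing to the right. The involution adds $5$. For $k\in\Z/5$, let $s_k$ be the saddle connection leaving along the even ray congruent to $k$ modulo $5$. Define an involution $\sigma$ of $\Z/5$ by $\rho(s_k)=-s_{\sigma(k)}$. Then $s_k$ returns along the odd ray congruent to $\sigma(k)$. Along the top of a cylinder it is therefore followed by $s_{\sigma(k)+1}$. So the tops of the cylinders are the cycles of $k\mapsto\sigma(k)+1$. The bottom of $\rho(C)$ is obtained from the top of $C$ by applying $\sigma$ and reversing the order.

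Each fixed point of $\sigma$ accounts for one of the three regular fixed points of $\rho$, and each invariant cylinder accounts for two. So either $\sigma$ has three fixed points and no cylinder is invariant, or it has one and exactly one cylinder is invariant. Up to a cyclic renumbering there are five cases:
$$
\begin{array}{c|c|c|c|c|c}
\sigma&(12)&(13)&(13)(24)&(12)(34)&(14)(23)\\ \hline
\text{tops}&(0134),(2)&(014),(23)&(01432)&(013),(2),(4)&(01),(24),(3)
\end{array}
$$
We name cylinders by their tops. Note that exchanged cylinders have equal circumferences, and that $|s_k|=|s_{\sigma(k)}|$. This excludes the first case.

In the second and third cases no horizontal cylinder is simple, but $s_1$ lies on the top and on the bottom of the same cylinder. The parallelogram joining its two copies is a simple cylinder in another direction.

In the fourth case $(013)$ is the longest cylinder, so it is the invariant one. Its bottom is $(042)$. The cylinders $(4)$ and $(2)$ are exchanged and have bottoms $s_1$ and $s_3$. Take them as $Q_1,Q_2$, and cut $(013)$ into parallelograms $P_0,P_1,P_2$ joining $s_0$ to $s_0$, $s_4$ to $s_1$, and $s_2$ to $s_3$. This is an S-surface with $v'$ horizontal.

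In the fifth case $(24)$ is longer than $(3)$, so one of these two is invariant. If it is $(3)$, the bottoms of $(3),(01),(24)$ are $(2),(31),(04)$. Take $P_0=(3)$. Cut $(01)$ into parallelograms $P_1,Q_1$ joining $s_3$ to $s_0$ and $s_1$ to $s_1$, and let $P_2,Q_2$ be their images under $\rho$. This is an S-surface with $u$ horizontal. If instead $(24)$ is invariant, the bottoms of $C_0=(24)$, $C_1=(01)$, $C_2=(3)$ are $(13),(2),(04)$. This is Model~B, and no horizontal cylinder is simple.
\end{proof}

\subsection{Simple cylinders in Model B}\label{sec:B}
Let $(X,\omega)\in\Omega E_D(4)$ be in Model~B. Let $\alpha_1,\alpha$ be the core curves of $C_0,C_1$, oriented to the right. Let $\beta_1$ be any saddle connection crossing $C_0$ from the left end of $s_1$ to the left end of $s_2$. Let $\beta$ be any saddle connection crossing $C_1$ from the left end of $s_2$ to the left end of $s_1$.

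Give the label $k$ to the sector between the rays $k$ and $k+1$. The loops $\beta_1,\beta,\rho\beta$ have their ends in the sectors $\{6,1\},\{2,5\},\{7,0\}$. No two of these pairs are linked in the cyclic order, so the loops have zero intersection numbers. Moreover $\rho$ exchanges the sectors $6$ and $1$, so it reverses $\beta_1$. Thus~\eqref{eq:basis} holds, and we get an adapted basis. Its data have the form
$$\left(e_B,\begin{pmatrix}0&w\\-h&t\end{pmatrix}\right),\qquad w,h>0,\qquad D=e_B^2+8wh.$$
Other choices of $\beta_1$ and $\beta$ add arbitrary integer multiples of $u$ to $u'$ and of $v$ to $v'$. They leave $e_B,w,h$ unchanged, while \emph{$t$ runs through a full residue class modulo $\gcd(w,h)$}.

The periods of $s_0,s_1,s_2$ are $2v-u,\ u-v,\ v$. Put $z=u'+v'$ and $f=4h-4w-3e_B$. By~\eqref{eq:areas},
\begin{equation}\label{eq:mL}
m:=(2v-u)\wedge z=2h-w-e_B,\qquad L:=(u-v)\wedge z=\frac{\sqrt D-f}{4}.
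\end{equation}
Both numbers are positive and independent of $t$.

\begin{Lemma}\label{lm:Z}
If $-L-m<t<L$ and $t\neq0,-m$, there is a simple cylinder $Z$, disjoint from $C_2$, with core curve homologous to $\beta_1+\beta$. If moreover $t>-m$, its area is $L-\max(t,0)$. If $-m<t<0$, then $s_1$ crosses $Z$ from one boundary to the other.
\end{Lemma}

\begin{proof}
Develop $C_0$ and $C_1$ along $\beta_1$ and $\beta$. We see copies of $s_1,s_2,s_1$ with left ends at $0,u',z$. The projection $x\mapsto x\wedge z$ sends both copies of $s_1$ to $[0,L]$, and sends $s_2$ to $[t,t+L+m]$. By hypothesis these intervals overlap and have no common endpoint. The segments in direction $z$ over the interior of the overlap close up into regular geodesics. Each of the two extreme segments closes up into a loop passing through the zero exactly once. So these geodesics fill a simple cylinder, whose area is the length of the overlap. If $-m<t<0$, the overlap is all of $[0,L]$.
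\end{proof}

\begin{Proposition}\label{prop:S}
If $D\neq8$, every form in $\Omega E_D(4)$ is an S-surface.
\end{Proposition}

\begin{proof}
By Theorem~\ref{theo:Veech} and Proposition~\ref{prop:models}, a form that is not an S-surface has no simple cylinder, and after a rotation it is in Model~B. Let $g=\gcd(w,h)$. The interval $(-L-m,L)$ has length
$$u\wedge z=u\wedge u'+w>v\wedge u'+w=h+w,$$
so it contains at least $(h+w)/g\geq2$ possible values of $t$. By Lemma~\ref{lm:Z}, these values are exactly $0$ and $-m$. Hence $w=h=m=g$, and $e_B=0$ by~\eqref{eq:mL}. The data with $t=0$ are primitive, so $g=1$ and $D=8$.
\end{proof}

\section{Prototypes and butterfly moves}\label{sec:prototypes}

We now record S-surfaces by their data, and describe two ways of recutting them.

\begin{Definition}
A \emph{prototype} of discriminant $D$ is a pair $(e,M)$, with $M=\mat{a}{c}{b}{d}$, such that $(e,a,b,c,d)$ is a primitive integer vector and
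$$D=e^2+8\det M,\qquad -\sqrt D<e<e+4c<\sqrt D.$$
We define $(e',M')$ by~\eqref{eq:second}. Two prototypes differ by a \emph{column move} if they have the same $e$ and their matrices $M$ differ by right multiplication by an element of $\SL(2,\Z)$. They differ by a \emph{row move} if they have the same $e'$ and their matrices $M'$ differ by left multiplication by an element of $\SL(2,\Z)$. These \emph{butterfly moves} generate an equivalence relation $\sim$.
\end{Definition}

The pair $(e',M')$ determines $(e,M)$. One is primitive exactly when the other is, and $e'^2+8\det M'=e^2+8\det M$. Consequently, an operation on the columns of $M$ or on the rows of $M'$ yields a prototype whenever it keeps $c$ positive and does not increase it.

By Lemma~\ref{lm:criterion}, \eqref{eq:areas} and~\eqref{eq:three}, the data of the first basis of an S-surface in $\Omega E_D(4)$ form a prototype. Conversely, given a prototype, choose $u,u'$ with $u\wedge u'=(\sqrt D+e)/2$. Then $M$ determines $v$ and $v'$, and the value of $\det M$ gives $2v\wedge v'=(\sqrt D-e)/2$. The inequalities~\eqref{eq:positive} follow from~\eqref{eq:three}. So each prototype comes from an S-surface in $\Omega E_D(4)$, which is unique up to $\SL(2,\R)$.

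\begin{Proposition}\label{prop:moves}
Equivalent prototypes define the same orbit.
\end{Proposition}

\begin{proof}
Cut an S-surface along the three sides with vector $u$. The pieces are the cylinder $P_0$ and the rows $P_i\cup Q_i$ for $i=1,2$, glued cyclically. Each of these two rows is the torus $\C/(\Z v+\Z v')$ slit along $[0,u]$. So the surface depends only on $u$, $u'$ and the lattice $\Z v+\Z v'$. A column move is a change of basis of this lattice.

Now cut instead along the boundaries of the cylinders $Q_1,Q_2$. The column $P_0\cup P_1\cup P_2$ is the torus $\C/(\Z u+\Z(u'+2v'))$ slit along $[0,2v']$, and one cylinder is glued into each half of the slit. So the surface depends only on $v-u$, $v'$ and the lattice $\Z u+\Z(u'+2v')$. A row move is a change of basis of this lattice.
\end{proof}

The set of prototypes has an involution
\begin{equation}\label{eq:sym}
\left(e,\mat{a}{c}{b}{d}\right)\longmapsto\left(-e',\mat{d}{c}{b'}{a}\right).
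\end{equation}
It sends $(e,e')$ to $(-e',-e)$, exchanges $b$ with $b'$, and exchanges row moves with column moves. Hence it takes equivalent prototypes to equivalent prototypes. The words ``by symmetry'' below refer to this involution.

\section{Components of the space of prototypes}\label{sec:arith}

Fix a class $r\in\Z/4$ with $r^2\equiv D\bmod8$. This section is devoted to the following statement.

\begin{Theorem}\label{theo:arith}
If $D\geq17$ and $D\notin\{41,48,68,100\}$, all prototypes with $e\equiv r\bmod4$ are equivalent.
\end{Theorem}

For any $D\geq 17$, let $e_0<e_1<\dots<e_N$ be the integers of class $r$ in $(-\sqrt D,\sqrt D)$. Since $\sqrt D>4$, we have $N\geq1$. The numbers $n_i=(D-e_i^2)/8$ are positive integers, and
\begin{equation}\label{eq:n}
n_{i+c}=n_i-c\,(e_i+2c).
\end{equation}
Multiplying the inequalities $\sqrt D+e_0\leq4$ and $\sqrt D-e_0\leq4(N+1)$ gives
\begin{equation}\label{eq:end}
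n_0\leq2N+2,\qquad\text{with equality only if }\sqrt D=2N+4.
\end{equation}

\subsection{Reduced prototypes}
For $1\leq i\leq N$, the \emph{reduced} prototype $V_i$ is
$$V_i=\left(e_{i-1},\mat{0}{1}{-n_{i-1}}{0}\right).$$
It has $(e,e')=(e_{i-1},e_i)$. The symmetry~\eqref{eq:sym} replaces $r$ by $-r$, and reverses the sequences $(n_i)$ and $(V_i)$. In particular, the bound~\eqref{eq:end} also holds for $n_N$.

\begin{Proposition}\label{prop:reduce}
Let $p$ be a prototype with $e=e_i$ and $e'=e_j$, so that $c=j-i$.
\begin{enumerate}
\item If $M$ is primitive, then $p\sim V_{i+\gcd(a,c)}$.
\item If $M'$ is primitive, then $p\sim V_{j+1-\gcd(c,d)}$.
\item In all cases, $p$ is equivalent to one of $V_1,\dots,V_N$.
\end{enumerate}
\end{Proposition}

\begin{proof}
If $c=1$, a column move clears $a$ and then a row move clears $d$, without changing $c$ or $e$. So $p\sim V_j$ in this case.

In general, let $k=\gcd(a,c)$ and let $g$ be the gcd of the entries of $M$. A column move brings $M$ to the form $\mat{0}{k}{x}{y}$, after which $e'=e_{i+k}$. By adding a multiple of the first column to the second, we can arrange that $\gcd(k,y)=g$: take as multiplier the product of the primes that divide $k/g$ but not $y/g$. A row move then turns the second column into $(g,0)$. Thus $p$ is equivalent to a prototype with $c=g$ and $e'=e_{i+k}$. This gives (1), and (2) follows by symmetry.

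For (3), choose $p$ with minimal $c$ in its class. By the above $c=g$, so $c$ divides $M$. By symmetry $c$ divides $M'$. Hence $c$ divides $e=b'-b-2c$, and primitivity gives $c=1$.
\end{proof}

Comparing (1) and (2) gives our main tool. Let $0\leq i<i+c\leq N$, and let $M=\mat{a}{c}{b}{d}$ be an integer matrix of determinant $n_i$. If both matrices $M$ and $M'$ of the pair $(e_i,M)$ are primitive, then
\begin{equation}\label{eq:rule}
V_{i+\gcd(a,c)}\ \sim\ V_{i+c+1-\gcd(c,d)}.
\end{equation}

\begin{Lemma}\label{lm:rules}
Let $0\leq i<i+c\leq N$.
\begin{enumerate}
\item[(a)] We have $V_{i+1}\sim V_{i+c+1-\gcd(c,n_i)}$.
\item[(b)] If $c$ is prime and $c^2$ divides neither $n_i$ nor $n_{i+c}$, then $V_{i+1}\sim V_{i+c}$.
\item[(c)] If $c=4$, $D$ is even and $4\mid n_i$, then $V_{i+2}\sim V_{i+3}$. If moreover $8\nmid n_i$, then $V_{i+1},\dots,V_{i+4}$ are all equivalent.
\end{enumerate}
\end{Lemma}

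\begin{proof}
(a) Apply~\eqref{eq:rule} with $a=1$, $b=0$, $d=n_i$.

(b) If $c\nmid n_i$, use (a). Otherwise take $a=d=0$. Then $b=-n_i/c$ and $b'=-n_{i+c}/c$ are prime to $c$.

(c) Here $b=(ad-n_i)/4$, and $b'\equiv b\bmod 2$ because $e_i$ is even. So~\eqref{eq:rule} applies whenever $b$ is an odd integer. If $8\mid n_i$, take $(a,d)=(2,2)$. Otherwise the choices $(a,d)=(2,0),(0,0),(0,2)$ give $V_{i+2}\sim V_{i+1}\sim V_{i+4}\sim V_{i+3}$.
\end{proof}

\subsection{Consecutive prototypes}
Call an index $i\leq N-2$ \emph{good} if $4$ divides neither $n_i$ nor $n_{i+2}$. By Lemma~\ref{lm:rules}(b), $V_{i+1}\sim V_{i+2}$ for every good $i$. For $i\leq N-3$ we also have:
\begin{equation}\label{eq:bad}
\text{if neither $i$ nor $i+1$ is good, then $D$ is even and $4\mid n_i$.}
\end{equation}
Indeed, by~\eqref{eq:n} the parity of $n_k$ has period two, so $n_i$ and $n_{i+1}$ are both even. Their difference is $e_i+2$, so $e_i$ and $D$ are even. Then~\eqref{eq:n} gives $n_{i+2}\equiv n_i\bmod4$, whence $4\mid n_i$.

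\begin{Lemma}\label{lm:middle}
If $0\leq i\leq N-4$, then $V_{i+2}\sim V_{i+3}$.
\end{Lemma}

\begin{proof}
If $i+1$ is good, we have just seen this. If $i$ is good, so is $i+2$, since $n_{i+4}\equiv n_i\bmod4$. Then $V_{i+1}\sim V_{i+2}$ and $V_{i+3}\sim V_{i+4}$, while Lemma~\ref{lm:rules}(a) with $c=4$ links $V_{i+1}$ to $V_{i+3}$ or to $V_{i+4}$. If neither $i$ nor $i+1$ is good, use~\eqref{eq:bad} and Lemma~\ref{lm:rules}(c).
\end{proof}

\subsection{Proof of Theorem~\ref{theo:arith}}\label{sec:proofarith}
By Proposition~\ref{prop:reduce}(3), it suffices to link $V_1,\dots,V_N$. There is nothing to do if $N=1$.

\medskip\noindent\textbf{Case $N\geq4$.}
By Lemma~\ref{lm:middle}, $V_2\sim\dots\sim V_{N-1}$. By symmetry, it is enough to show that $V_1$ lies in this class. Suppose it does not. By Lemma~\ref{lm:rules}(a) with $i=0$, every $c\leq N-1$ divides $n_0$. In particular $6\mid n_0$. Also $4\mid n_0$, since otherwise $c=4$ would give $V_1\sim V_3$. Thus $n_0$ is a multiple of $12$ and of $(N-1)(N-2)$. By~\eqref{eq:end}, this forces $N=5$, $n_0=12$ and $D=196$. But then $V_1\sim V_2$ by Lemma~\ref{lm:rules}(c), a contradiction.

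\medskip\noindent\textbf{Case $N=3$.}
Since $n_0,n_3\leq8$, Lemma~\ref{lm:rules}(b) gives $V_1\sim V_3$, whatever the value of $D$. We are therefore done if $0$ or $1$ is good. Otherwise $D$ is even and $n_0\in\{4,8\}$, by~\eqref{eq:bad}. Then $e_0=-e_3=-6$, and $D=36+8n_0$ is $68$ or $100$.

\medskip\noindent\textbf{Case $N=2$.}
We are done if $0$ is good. Otherwise, since $n_0,n_2\leq6$, we may assume by symmetry that $n_0=4$, that is, $D=e_0^2+32$. The inequalities $(e_0+8)^2<D\leq(e_0+12)^2$ give $e_0\in\{-3,-4\}$, so $D$ is $41$ or $48$. \qed

\section{Components of the Prym eigenform locus}\label{sec:final}

\subsection{Exceptional discriminants}
To treat the four remaining values of $D$, we compute the prototypes produced by Lemma~\ref{lm:Z}.

\begin{Lemma}\label{lm:switch}
In the setting of Section~\ref{sec:B}, suppose that $-m<t<L$ and $t\neq0$. Then $(X,\omega)$ is an S-surface whose prototype satisfies
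$$e'=f+4\max(t,0),\qquad \gcd(c,d)=\gcd(m,t).$$
The matrix $M'$ is primitive if $\gcd(m,t)=1$, and also if $t<0$ and $\gcd(m,t,w+h)=1$.
\end{Lemma}

\begin{proof}
The cylinder $Z$ meets $C_1$ but not $C_2$, so it is not $\rho$-invariant. By Theorem~\ref{theo:Veech} and Proposition~\ref{prop:models}, $(X,\omega)$ is an S-surface in which $Z$ is $Q_1$ or $Q_2$. Comparing the area of $Z$ with~\eqref{eq:three} gives $e'$.

Let $(\alpha_1',\beta_1',\alpha_2',\beta_2')$ be the second basis of this S-surface. We keep the notation $\alpha_i,\beta_i,u,u',v,v'$ for the basis of Section~\ref{sec:B} and its periods. Then $\beta_2'=\pm(2\beta_1+\beta_2)$, with period $\pm2z$. The orthogonal of $\beta_2'$ in $H$ is spanned by $\alpha_1',\beta_1',\beta_2'$, and also by $\alpha_2-\alpha_1,\beta_1,\beta_2$. The map $\gamma\mapsto\omega(\gamma)\wedge z$ sends the first triple to $\pm(c,d,0)$ and the second to $(m,t,-2t)$. Hence $\gcd(c,d)=\gcd(m,t)$, and $M'$ is primitive if this number is $1$.

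If $t<0$, then $s_1$ crosses $Z$. So $s_1-\rho s_1=2\alpha_1-\alpha_2$ and $\beta_2'$ span $\Z\alpha_2'+\Z\beta_2'$. The class $\beta_1+\beta_2$ is orthogonal to both, and thus lies in $\Z\alpha_1'+\Z\beta_1'$. It follows that
$$(u-v)\wedge(u'+2v')=w+h-m$$
is an integer combination of the entries of $M'$. Their gcd therefore divides $\gcd(m,t,w+h)$.
\end{proof}

\begin{Proposition}\label{prop:exceptional}
For $D\in\{41,48,68,100\}$, prototypes with the same value of $e\bmod4$ define the same orbit.
\end{Proposition}

\begin{proof}
There are five pairs $(D,r)$, one for each row of the following table.
$$
\begin{array}{|c|c|c|c|c|c|c|}
\hline
D&e_0,\dots,e_N&(w,h,e_B)&m&f&\text{values of }t&\text{prototypes reached}\\ \hline
41&-3,1,5&(4,1,-3)&1&-3&1,\ 2&V_1,\ V_2\\
41&-5,-1,3&(1,4,3)&4&3&-1,\ -2&V_2,\ V_1\\
48&-4,0,4&(2,3,0)&4&4&-1,\ -2&V_2,\ V_1\\
68&-6,-2,2,6&(4,1,-6)&4&6&-1,\ -2&V_3,\ V_2\\
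100&-6,-2,2,6&(4,3,-2)&4&2&-1,\ -2&V_2,\ V_1\\ \hline
\end{array}
$$
In each row $D=e_B^2+8wh$ and $\gcd(w,h)=1$, and $\lambda=(\sqrt D+e_B)/2$ satisfies $h<\lambda<2h$. So the vectors
$$u=(\lambda,0),\qquad u'=(0,1),\qquad v=(h,0),\qquad v'=(0,w/\lambda)$$
define a Prym form in Model~B, of area $\sqrt D$, with parameters $(w,h,e_B)$. It lies in $\Omega E_D(4)$ by Lemma~\ref{lm:criterion}. Since $\gcd(w,h)=1$, every integer $t$ occurs on this one surface.

For both listed values of $t$, Lemma~\ref{lm:switch} applies and gives a primitive $M'$. In the first row this is because $L>2$ and $m=1$, and in the others because $m=4$ and $w+h$ is odd. Proposition~\ref{prop:reduce}(2) then yields the two prototypes of the last column, which therefore define the same orbit. When $N=3$, we also have $V_1\sim V_3$ from Section~\ref{sec:proofarith}. So all the $V_i$ define the same orbit, and we conclude by Propositions~\ref{prop:reduce}(3) and~\ref{prop:moves}.
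\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}
The loci are disjoint by Lemma~\ref{lm:disjoint}, and their components are closed orbits by Theorem~\ref{theo:McM}. Let $D\geq17$. By Proposition~\ref{prop:S}, every orbit is defined by a prototype. By Lemma~\ref{lm:criterion}(2) and~\eqref{eq:areas}, the class of $e$ gives a map
$$\Omega E_D(4)/\GL^+(2,\R)\longrightarrow\{r\in\Z/4\ :\ r^2\equiv D\bmod8\}.$$
This map is surjective, because the prototype $V_1$ exists for each $r$. It is injective by Theorem~\ref{theo:arith} and Propositions~\ref{prop:moves} and~\ref{prop:exceptional}. Its target is $\{0\}$ if $D\equiv0\bmod 8$, $\{2\}$ if $D\equiv4\bmod 8$, $\{1,3\}$ if $D\equiv1\bmod8$, and empty otherwise. \qed

\end{document}
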